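\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\ol}{\overline}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\BO}{B\mathrm{O}}
\newcommand{\ssw}{\mathrm{s}^{\mathrm{sw}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{crly}{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rmk}{Remark}
\newenvironment{prf}[1][\unskip]{\begin{proof}[\normalfont\bfseries Proof #1]}{\end{proof}}
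\numberwithin{equation}{section}

\title{On the cusp and corank-$2$ loci of maps with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csépai, Szűcs and Terpai proved that if a map has only folds and cusps, then its cusp locus is cobordant to the corank-$2$ locus of its de-suspension. We remove the restriction on the singularities. In general the two loci are singular, and we show that they have canonical resolutions which are cobordant in one Grassmann bundle. The loci themselves are cobordant for all Morin maps, and for sufficiently generic maps $M^n\to N^{n+k}$, $k\ge1$, in the sharp range $n\le3k+4$. We also show that the two singularities have equal Segre--Stiefel--Whitney classes, and that for $l\ge0$ a closed $n$-manifold has a Morin map to $\R^{n+l}$ if and only if it has a fold map to $\R^{n+l+1}$. Finally we disprove, for every $r\ge3$, the conjecture of the same authors on the $\Sigma^{1_r}$-loci of twisted prim maps, and prove a corrected version.
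\end{abstract}

{\small
\noindent\textit{2020 Mathematics Subject Classification.} 57R45 (Primary); 57R20; 57R90 (Secondary)

\noindent\textit{Key words and phrases.} Thom polynomials; cobordism of singular loci; fold maps; Morin maps\par}

\section{Introduction}

Write $\Sigma^{1_r}(k)$ for the Morin singularity $\Sigma^{1,\ldots,1,0}=A_r$ of maps of codimension $k$, and $\Sigma^r(l)$ for the corank-$r$ singularity of maps of codimension $l$. The modulo $2$ Thom polynomials of $\Sigma^{1_2}(k)$ and $\Sigma^2(k-1)$ are equal. Answering a question of Fehér, Csépai, Szűcs and Terpai \cite[theorem 1]{CST} explained this by an embedded cobordism of the two loci, for maps having only folds and cusps. For $k\ge1$ this hypothesis is automatic when the source has dimension at most $2k+3$. Beyond that, points of corank $2$ appear and the closure of the cusp locus is no longer a smooth submanifold. Our starting point is the following problem from \cite[section 5]{CST}.

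\begin{ques}
Can the cobordism be extended to all Morin maps? For maps with arbitrary singularities, are the two loci related by something finer than homology, and does such a relation account for the equality of their avoiding ideals?
\end{ques}

The equality of the modulo $2$ avoiding ideals follows from the computations of Pragacz \cite{Pr} and Terpai \cite{Te}; see also \cite[corollary 4.10]{FM}. More recently Fehér and Matszangosz \cite{FM} found that the Segre--Stiefel--Whitney classes of the two singularities agree as far as both could be computed, and this led them to conjecture a connection between fold maps and Morin maps.

We answer the question affirmatively (theorems \ref{thm:main}, \ref{thm:range} and \ref{thm:univ}), prove the equality of the Segre--Stiefel--Whitney classes in all degrees (theorem \ref{thm:univ}), and show that the existence problems for fold maps and Morin maps are equivalent (theorem \ref{thm:exist}). We also settle the conjecture of \cite{CST} on higher Morin singularities (theorems \ref{thm:counter} and \ref{thm:twist}).

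We first fix the terminology. Throughout, $M$ is a closed manifold and $f\colon M^n\to N^{n+k}$ is a smooth map with $k\ge0$. The \textit{corank} of a linear map is the dimension of its kernel, and $\varepsilon^l$ is the trivial bundle of rank $l$. An \textit{embedded cobordism} in $M$ is a cobordism neatly embedded in $M\times[0,1]$.

\begin{defi}
A map is \textit{generic} if its jet extensions are transverse to the Thom--Boardman strata. A \textit{Morin map} is a generic map of corank at most $1$, and a \textit{fold map} is a Morin map without $\Sigma^{1,1}$-points. Following \cite{CST}, we call a Morin map $f$ \textit{twisted prim} if the line bundle $\ker df$ extends from the singular set $\Sigma(f)$ to $M$, and \textit{strongly twisted prim} if it is pulled back from $N$.
\end{defi}

\begin{defi}
Let $\xi$ be a vector bundle over $M$. A \textit{$\xi$-de-suspension} of a generic map $f$ is a generic map $\tilde f$ from the total space of $\xi$ to $N$, close to $f\circ\pr_M$, whose singular strata are transverse to the zero section $M$. For $\xi=\varepsilon^l$ this is the \textit{$l$-tuple de-suspension} of \cite{CST}, and for $l=1$ we just say \textit{de-suspension}. We put $\Sigma^r_M(\tilde f):=\Sigma^r(\tilde f)\cap M$ and denote its closure by $\ol\Sigma{}^r_M(\tilde f)$.
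\end{defi}

Closeness will be used only in the following form: $\tilde f|_M$ is joined to $f$ by a path of maps whose $1$-jets are transverse to all $\Sigma^i$, and which are Morin maps if $f$ is.

Section \ref{sec:result} contains the statements. In section \ref{sec:pre} we construct the resolutions, section \ref{sec:prf} contains the proofs, and section \ref{sec:fin} lists some remaining questions. A local computation needed for theorem \ref{thm:range} is in the appendix.

\section{Formulation of the results}
\label{sec:result}

Let $\pi\colon G\to M$ be the bundle of $2$-planes in $TM\oplus\varepsilon^1$. For a de-suspension $\tilde f$, the planes contained in $\ker d\tilde f$ form a closed submanifold $Y(\tilde f)\subset G$, the classical resolution of $\ol\Sigma{}^2_M(\tilde f)$. In section \ref{sec:pre} we construct a resolution $X(f)$ of $\ol\Sigma{}^{1_2}(f)$ inside the same manifold $G$. It is smooth under one more transversality condition on $j^2f$, and generic maps satisfying this condition will be called \textit{strongly generic}. They form a residual set which contains every Morin map and every stable map.

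\begin{thm}
\label{thm:main}
If $f\colon M^n\to N^{n+k}$ is strongly generic and $\tilde f$ is a de-suspension of $f$, then there is an embedded cobordism $W\subset G\times[0,1]$ between $X(f)$ and $Y(\tilde f)$. The projection $W\to M\times[0,1]$ is an embedding over the complement of a closed stratified subset of codimension $2k+4$ in $M\times[0,1]$, and this subset is empty if $f$ is a Morin map. If $M$ is oriented and $k$ is odd, then $W$ is an oriented cobordism.
\end{thm}

The image of $W$ has codimension $2k+2$. It joins the two loci, and it is a smooth submanifold away from a subset of codimension two in it. We immediately get:

\begin{crly}
\label{crly:morin}
For every strongly generic $f$, the resolutions of $\ol\Sigma{}^{1_2}(f)$ and $\ol\Sigma{}^2_M(\tilde f)$ define the same element of the bordism group $\mathfrak N_{n-2k-2}(M)$. For every Morin map $f$, the loci themselves are embedded cobordant in $M$. Both statements hold in the oriented sense if $M$ is oriented and $k$ is odd.
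\end{crly}

Next we determine the dimensions in which resolutions can be dispensed with, even in the presence of corank-$2$ points.

\begin{thm}
\label{thm:range}
Let $k\ge1$.
\begin{enumerate}[\rm(i)]
\item If $n\le3k+4$, then the following holds for a residual set of maps $f\colon M^n\to N^{n+k}$ containing all stable maps. The locus $\ol\Sigma{}^{1_2}(f)$ is carried by a topological isotopy of $M$ to a smooth submanifold, which is embedded cobordant to $\Sigma^2_M(\tilde f)$ for every de-suspension $\tilde f$. The cobordism is oriented if $M$ is oriented and $k$ is odd.
\item If $n\ge3k+5$, then there is a non-empty open set of maps $S^n\to\R^{n+k}$ such that for every strongly generic $f$ in it, $\ol\Sigma{}^{1_2}(f)$ is not a topological manifold.
\end{enumerate}
\end{thm}

The two singularities can also be compared universally. Let $K_{\rm fold}(k)\to\BO$ and $K_{\rm Morin}(l)\to\BO$ be the Kazarian spaces of fold maps of codimension $k$ and of Morin maps of codimension $l$. Let $\ssw_\eta\in\Z_2[[w_1,w_2,\ldots]]$ be the Segre--Stiefel--Whitney class of \cite{FM}, whose lowest term is the Thom polynomial $\Tp_\eta$. Both notions are recalled in section \ref{sec:pre}.

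\begin{thm}
\label{thm:univ}
For every $k\ge0$,
\begin{enumerate}[\rm(i)]
\item there is a homotopy equivalence $K_{\rm fold}(k)\to K_{\rm Morin}(k-1)$ over $\BO$;
\item we have $\ssw_{\ol\Sigma{}^{1_2}(k)}=\ssw_{\ol\Sigma{}^2(k-1)}$.
\end{enumerate}
\end{thm}

By (i), the avoiding ideals, that is, the kernels of the maps from $h^*(\BO)$ to $h^*(K_{\rm fold}(k))$ and to $h^*(K_{\rm Morin}(k-1))$, are equal in every cohomology theory $h^*$. For actual maps we have:

\begin{thm}
\label{thm:exist}
Let $g\colon M^n\to N^{n+l}$ be a smooth map with $l\ge0$.
\begin{enumerate}[\rm(i)]
\item If $g$ is a Morin map, then there is a function $h$ such that $(g,h)\colon M\to N\times\R$ is a fold map.
\item If $(g,0)\colon M\to N\times\R$ is homotopic to a fold map, then $g$ is homotopic to a Morin map.
\end{enumerate}
In particular, $M$ has a Morin map to $\R^{n+l}$ if and only if it has a fold map to $\R^{n+l+1}$.
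\end{thm}

\begin{rmk}
The case $k=0$ of theorem \ref{thm:univ}(i) is essentially Ando's description \cite{An98} of the space of equidimensional regular and fold jets. In non-positive codimension Ando \cite{An04} also related fold maps to epimorphisms defined on $TM\oplus\varepsilon^1$. Theorems \ref{thm:univ}(i) and \ref{thm:exist} give a counterpart of this in positive codimension.
\end{rmk}

We turn to $\Sigma^{1_r}$ for larger $r$. It is conjectured in \cite[section 5]{CST} that if $f$ is twisted prim, $k\ge r-1$ and $\tilde f$ is an $(r-1)$-tuple de-suspension, then $\ol\Sigma{}^{1_r}(f)$ and $\Sigma^r_M(\tilde f)$ are embedded cobordant. Corollary \ref{crly:morin} proves this for $r=2$. For $r\ge3$ it fails in every dimension in which the loci can be non-empty.

\begin{thm}
\label{thm:counter}
Let $r\ge3$, $k\ge0$ and $n\ge r(k+1)$. There is a strongly twisted prim map $f\colon M^n\to N^{n+k}$ of closed manifolds such that for every $(r-1)$-tuple de-suspension $\tilde f$ we have
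$$[\ol\Sigma{}^{1_r}(f)]\ne[\Sigma^r_M(\tilde f)]\quad\text{in }H_*(M;\Z_2).$$
For every $r\ge3$ and $k\ge2$ there is also such a map, for some $n$, with $M$ and $N$ oriented.
\end{thm}

This completes the list of coincidences between Morin and first order Thom polynomials.

\begin{crly}
\label{crly:list}
Let $k\ge0$ and let $r$, $s$ and $s+l$ be positive. Then $\Tp_{\Sigma^{1_r}(k)}=\Tp_{\Sigma^s(l)}$ if and only if $s=r\le2$ and $l=k-r+1$.
\end{crly}

The conjecture becomes true if the de-suspension is twisted as well.

\begin{thm}
\label{thm:twist}
Let $f\colon M^n\to N^{n+k}$ be a Morin map with kernel bundle $\ell$, and let $r\ge2$.
\begin{enumerate}[\rm(i)]
\item If $\xi|_{\Sigma(f)}\cong\bigoplus_{j=2}^r\ell^{\otimes j}$ and $\tilde f$ is a $\xi$-de-suspension of $f$, then $\ol\Sigma{}^{1_r}(f)$ and $\Sigma^r_M(\tilde f)$ are embedded cobordant. Such a $\xi$ exists for every twisted prim map. The cobordism is oriented if $M$ is oriented, $k$ is odd and $r$ is even.
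\item If $M$ is oriented, $k$ is odd, $r$ is even and $\tilde f$ is an $(r-1)$-tuple de-suspension of $f$, then $2[\ol\Sigma{}^{1_r}(f)]=2[\Sigma^r_M(\tilde f)]$ in $H_*(M;\Z)$.
\end{enumerate}
\end{thm}

\begin{rmk}
For twisted prim maps, part (ii) is \cite[theorem 3]{CST}. Theorem \ref{thm:counter} shows that the factor $2$ cannot be omitted for any even $r\ge4$ and odd $k\ge3$.
\end{rmk}

\section{Singular loci and their resolutions}
\label{sec:pre}

For Euclidean spaces $E$ and $F$ of dimensions $n$ and $n+k$, a $2$-jet is a pair $(A,Q)$ of a linear and a quadratic map $E\to F$. Its second intrinsic derivative is the induced quadratic map $\ol Q\colon\ker A\to\coker A$. We write a linear map $E\oplus\R\to F$ as $(A,\sigma)$ with $\sigma\in F$. Put
\begin{align*}
\cZ&:=\{(A,Q)\mid\cork A\ge2,\text{ or }\cork A=1\text{ and }\ol Q=0\},\\
\cD&:=\{(A,\sigma)\mid\cork A\ge2,\text{ or }\cork A=1\text{ and }\sigma\in\im A\}.
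\end{align*}
Then $\cD$ is the set of maps $E\oplus\R\to F$ of corank at least $2$. The closed set $\cZ$ is the closure of $\Sigma^{1,1}$. Indeed, if $\cork A\ge2$ and $u\in\ker A$ is a unit vector, then we reach $\Sigma^{1,1}$ by adding to $A$ a small injection of $\ker A\cap u^\perp$ into $(\im A)^\perp$ whose image contains $\ol Q(u)$.

For a map $f$ we choose Riemannian metrics and use this notation fibrewise, with $E=TM$, $F=f^*TN$, $A=df$ and $Q(u)=(\nabla df)(u,u)$. We will often use the following standard fact (see \cite{Po}).
\begin{enumerate}
\item[(P)] If a bundle map $B\colon E'\to F$ is transverse to the rank strata, then over the bundle of $j$-planes $P$ in $E'$ the section $P\mapsto B|_P$ is transverse to zero.
\end{enumerate}
Indeed, at a zero the variations of $P$ cover $\Hom(P,\im B)$, and the variations of the base point cover $\Hom(P,\coker B)$.

Let $\gamma$ be the tautological bundle over $G$, and let $G_0\subset G$ consist of the planes lying in $E$. If $\tilde f$ is a de-suspension, then $d\tilde f$ along $M$ is transverse to the rank strata. Hence $Y(\tilde f)$ is a manifold of dimension $n-2k-2$ by (P).

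\begin{defi}
For a plane $P\subset E_x\oplus\R$ with orthonormal basis $(w_1,t_1),(w_2,t_2)$, put $v_P:=t_2w_1-t_1w_2$. This vector is well-defined up to sign, so
$$s_{A,Q}(P)(w,t):=Aw+t\,Q(v_P),\qquad(w,t)\in P,$$
is a smooth section of $\Hom(\gamma,\pi^*F)$ over $G$. We define $X(f)$ as the zero set of $s_{df,\nabla df}$.
\end{defi}

On $G_0$ this section is $P\mapsto A|_P$. A plane outside $G_0$ has an orthonormal basis $(u,0),(w,t)$ with $t=\sqrt{1-|w|^2}>0$, which is unique up to the sign of $u$. Then $v_P=\pm tu$, and the values of $s_{A,Q}(P)$ on this basis are
\begin{equation}
\label{eq:uw}
Au\quad\text{and}\quad Aw+t^3Q(u).
\end{equation}
The map $w\mapsto a:=w/t^3$ is a diffeomorphism from the open unit ball of $u^\perp$ onto $u^\perp$. In the coordinates $(\pm u,a)$ the zero set is given by
\begin{equation}
\label{eq:ua}
Au=0,\qquad Aa+Q(u)=0.
\end{equation}
For a curve $c$ with velocity $u$ and covariant acceleration $a$, the left-hand sides are the velocity and the acceleration of $f\circ c$.

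\begin{defi}
A generic map $f$ is \textit{strongly generic} if composition with $f$, as a map from the manifold of $2$-jets of immersed curves in $M$ to the manifold of $2$-jets of curves in $N$, is transverse to the submanifold of jets of constant curves.
\end{defi}

\begin{lemma}
\label{lemma:res}
Strongly generic maps form a residual set which contains all Morin maps and all stable maps. If $f$ is strongly generic, then $s_{df,\nabla df}$ is transverse to zero, so $X(f)$ is a closed manifold of dimension $n-2k-2$. Moreover, $\pi$ maps the dense open subset $X(f)\cap\pi^{-1}\Sigma^1(f)$ diffeomorphically onto $\Sigma^{1,1}(f)$, and
$$\pi(X(f))=(j^2f)^{-1}(\cZ)=\ol\Sigma{}^{1_2}(f).$$
\end{lemma}

\begin{prf}
For $u\ne0$ the linear map $(A,Q)\mapsto(Au,Aa+Q(u))$ is onto, so Thom's transversality argument shows that the condition is residual. It is invariant under diffeomorphisms, hence stable maps satisfy it.

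A reparametrisation of the curve changes $(Au,Aa+Q(u))$ by an invertible linear map. So a generic map is strongly generic exactly when the equations \eqref{eq:ua} are transverse on the slice $|u|=1$, $a\perp u$. Over points of corank at most $1$, the first equation transversally cuts out $\Sigma^1(f)$ and determines $\pm u$ smoothly. The $\im A$-component of the second one determines $a$ smoothly. What remains is the equation $\ol Q(u)=0$ on $\Sigma^1(f)$, which defines $\Sigma^{1,1}(f)$ and is transverse for generic $f$. This proves the claims about Morin maps and about the diffeomorphism. At points of $G_0$ transversality follows from (P), and $X(f)\cap G_0$ has codimension $2$ in $X(f)$. Every point of corank at least $2$ lies in $\pi(X(f)\cap G_0)$, so $\pi(X(f))=(j^2f)^{-1}(\cZ)$.

Suppose that the part of $X(f)$ over $\Sigma^1(f)$ is not dense. By semicontinuity of the corank, some non-empty open subset of $X(f)\setminus G_0$ lies over a single $\Sigma^i(f)$ with $i\ge2$. The map $(x,\pm u,a)\mapsto(x,\pm u,\pr_{\ker A}a)$ injects it continuously into a manifold of dimension
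$$n-i(i+k)+2(i-1)=\dim X(f)-(i-2)(i+k).$$
By invariance of domain, $i=2$ and the image is open. Then $\ol Q$ vanishes on an open set of kernel directions, hence identically over an open subset of $\Sigma^2(f)$. This is impossible, since $\Sigma^{2,2}(f)$ has positive codimension in $\Sigma^2(f)$. Thus $\pi(X(f))$ is the closure of $\Sigma^{1,1}(f)$, in which $\Sigma^{1_2}(f)$ is dense.
\end{prf}

\begin{rmk}
The points of the fibre $G_x$ correspond to the ideals of colength $3$ in the ring of function germs at $x$. The pairs $(\pm u,a)$ give the curvilinear ideals, and $G_0$ gives the others. As a set, $X(f)$ consists of those ideals which contain the components of $f-f(x)$. Resolving a singular locus in this way goes back to Damon \cite{Da}; see also Ronga's resolution \cite{Ro} and the test curves in \cite{BSz}. What we add is that over $\R$ these ideals form a Grassmannian, on which the incidence condition is a smooth section of the bundle that also defines $Y(\tilde f)$.
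\end{rmk}

Recall (see \cite[section 3]{CST}) that the \textit{Kazarian space} of a set of singularities of codimension-$k$ maps is the direct limit, under suspension, of the bundles over $\BO(n+k)$ formed by the jets from $\R^n$ to the universal bundle which have the allowed types. Up to homotopy equivalence we may use $2$-jets outside $\cZ$ for $K_{\rm fold}(k)$, and $1$-jets outside $\cD$ for $K_{\rm Morin}(k-1)$.

Finally, let $V$ be a smooth real algebraic variety. A $\Z_2$-linear combination $\varphi$ of indicator functions of algebraic subsets of $V$ has a Stiefel--Whitney class $\mathrm w(\varphi)$ in Borel--Moore homology, which we identify with $H^*(V;\Z_2)$. This class is additive and commutes with proper pushforward, where functions are pushed forward by taking Euler characteristics of fibres \cite{Su,FMc}. The class $\ssw(\varphi):=\mathrm w(\varphi)/w(TV)$ commutes with pullback by algebraic maps transverse to a Whitney stratification adapted to $\varphi$ \cite{Sch}. Let $E$ and $F$ be the tautological bundles over a product of two large Grassmannians. The series $\ssw_\eta$ is defined by requiring that its value on $F\ominus E$ is the class $\ssw$ of the $\eta$-locus in the bundle of jets from $E$ to $F$; see \cite[section 3.2]{FM}.

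\section{Proofs}
\label{sec:prf}

\begin{prf}[of theorem \ref{thm:main}]
The path from $f$ to $\tilde f|_M$ identifies the pullbacks of $TN$. It gives bundle maps $A_\tau\colon E\to F$, $0\le\tau\le1$, all transverse to the rank strata, such that $A_0=df$ and $d\tilde f=(A_1,\sigma)$ along $M$. Choose a path $Q_\tau$ from $Q_0=\nabla df$ to $Q_1(v):=|v|^2\sigma$. For $0\le\tau\le1$ put $s_\tau:=s_{A_\tau,Q_\tau}$. For $1\le\tau\le2$ put $A_\tau:=A_1$ and
$$s_\tau(P)(w,t):=A_1w+t\big((2-\tau)|v_P|^2+\tau-1\big)\sigma.$$
The zero sets of $s_0$ and $s_2$ are $X(f)$ and $Y(\tilde f)$. By (P), every $s_\tau$ is transverse to zero at the points of $G_0$.

Let $1\le\tau\le2$. Outside $G_0$ the section $s_\tau$ has components $A_1u$ and $A_1w+\chi_\tau(t)\sigma$, where $\chi_\tau(t)=(2-\tau)t^3+(\tau-1)t$. Since $\chi_\tau$ is increasing and $\chi_\tau(0)=0$, the map $w\mapsto a:=w/\chi_\tau(t)$ is again a diffeomorphism from the open unit ball of $u^\perp$ onto $u^\perp$. It turns the equations into
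\begin{equation}
\label{eq:const}
A_1u=0,\qquad A_1a+\sigma=0,
\end{equation}
which do not depend on $\tau$. As $s_2$ is transverse to zero, so is $s_\tau$ for all $\tau\in[1,2]$.

Reparametrise the family so that it is smooth and stationary near $\tau=0,1,2$. On $(G\setminus G_0)\times[0,1]$ the equations are \eqref{eq:ua} for $(A_\tau,Q_\tau)$, and the first of them is transverse by (P). Add to $Q_\tau(v)$ a term $\rho(\tau)|v|^2\sum c_i\sigma_i$. Here the sections $\sigma_i$ span $F$, and the function $\rho$ is supported in $(0,1)$ and positive outside the stationary end intervals. Where $\rho>0$, the parameters $c_i$ vary the second equation surjectively and do not affect the first one. Where $\rho=0$, the section is $s_0$ or $s_1$, which is already transverse. By Sard's theorem, for almost all $(c_i)$ the whole family is transverse to zero on $G\times[0,2]$. Its zero set is the cobordism $W$, after rescaling the interval.

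The set $\{(x,\tau)\mid\cork A_\tau(x)\ge2\}$ is a closed stratified set of codimension $2k+4$, and it is empty for Morin maps. Over its complement, $W$ lies above the submanifold $\{\cork A_\tau=1\}$. There the first equation and the $\im A_\tau$-component of the second equation in \eqref{eq:ua} or \eqref{eq:const} determine $(\pm u,a)$ as a smooth function of $(x,\tau)$. So this part of $W$ lies in the image of a smooth section, and the projection embeds it.

Since $\gamma$ has rank $2$, the orientation bundle of $\Hom(\gamma,\zeta)$ is canonically the $(\operatorname{rank}\zeta)$-th power of that of $\gamma$, for any bundle $\zeta$. The vertical tangent bundle of $G$ is $\Hom(\gamma,\gamma^\perp)$, and the normal bundle of $W$ is $\Hom(\gamma,\pi^*F)$. If $k$ is odd, then $(n-1)+(n+k)$ is even, so an orientation of $M$ orients $W$. The same local rule orients $X(f)$ and $Y(\tilde f)$, and thereby the two loci, and with these orientations $W$ is an oriented cobordism.
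\end{prf}

\begin{prf}[of theorem \ref{thm:range}]
Let $\cB$ be the set of $2$-jets for which either $\cork A\ge3$, or $\cork A=2$ and $\ol Q(u)=0$ for some $u\ne0$. It is semialgebraic and invariant under coordinate changes. Its two parts have codimension $3(k+3)$ and at least $2(k+2)+(k+2)-1=3k+5$ respectively. Write $X=X(f)$ and $Z=\ol\Sigma{}^{1_2}(f)$. By \eqref{eq:ua}, the map $\pi\colon X\to Z$ is one-to-one over the points whose jet is not in $\cB$.

\smallskip
(i) Consider the strongly generic maps whose $2$-jets avoid $\cB$. For $n\le3k+4$ they form a residual set, which is invariant under diffeomorphisms and so contains the stable maps. For such a map, $\pi\colon X\to Z$ is a homeomorphism. Since $n<3(k+2)$, the map $\tilde f$ has no points of corank $3$ or more on $M$, so $\pi$ embeds $Y(\tilde f)$ as $\Sigma^2_M(\tilde f)$.

The set $S:=\Sigma^2(f)$ is a closed submanifold of dimension $n-2k-4\le k$, and $Z$ is smooth outside $S$. The normal bundle of $S$ is $\nu=\Hom(K,C)$, where $K=\ker df$ and $C=\coker df$ have ranks $2$ and $k+2$. We denote sphere bundles by $S(\cdot)$. The following is proved in the appendix.

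\begin{lemma}
\label{lemma:blow}
The closure of $Z\setminus S$ in the spherical blow-up of $M$ along $S$ is a neat smooth submanifold. Its boundary is the image of a fibrewise embedding $e_0\colon S(K^*)\to S(\nu)$.
\end{lemma}

Take a thin closed tubular neighbourhood $U$ of $S$ with polar coordinates $(\rho,\theta)\in[0,1]\times S(\nu)$. By the lemma, $Z$ meets the level $\rho>0$ in the image of a fibrewise embedding $e_\rho$ of $S(K^*)$, and the family $e_\rho$ is smooth up to $\rho=0$. Since $k+2>\dim S$, the bundle $C$ has a unit section $c$. It defines a linear fibrewise embedding $e(\phi):=\phi\otimes c$.

The fibres of $S(\nu)$ are spheres of dimension $2k+3$, and $\dim S(K^*)\le k+1$. Hence $e_0$ and $e$ are fibrewise homotopic. A generic fibrewise homotopy is an isotopy: a double point or a zero of the fibrewise derivative imposes $2k+3$ conditions on at most $k+3$ parameters, and $k\ge1$. By isotopy extension there is a smooth family $h_\rho$ of diffeomorphisms of $S(\nu)$ over $S$ with $h_\rho=\id$ near $\rho=1$ and $h_\rho e_\rho=e$ near $\rho=0$. The formula $H(\rho,\theta)=(\rho,h_\rho\theta)$ defines a homeomorphism of $M$ which is a diffeomorphism outside $S$. Replacing $h_\rho$ by $h_{\max(\rho,\tau)}$ gives an isotopy from $H$ to the identity. The set $Z':=H(Z)$ is a smooth submanifold, since near $S$ it is the plane bundle $K^*\otimes c$.

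We compare the smooth structures of $X$ and $Z'$. The homeomorphism $H\pi\colon X\to Z'$ is a diffeomorphism outside $X\cap G_0$, and $\pi$ maps $X\cap G_0$ diffeomorphically onto $S$. Thus $X\cap\pi^{-1}U$ and $Z'\cap U$ are smooth $D^2$-bundles over $S$, which $H\pi$ identifies smoothly near their boundaries. The group of diffeomorphisms of $D^2$ fixed near the boundary is contractible \cite{Sm}, so this identification extends to a diffeomorphism of the bundles. We obtain a diffeomorphism $X\to Z'$ which is homotopic to $\pi$ as a map to $M$.

Theorem \ref{thm:main} now gives a map $W\to M\times[0,1]$ which embeds the two ends of $W$ as $Z'$ and $\Sigma^2_M(\tilde f)$. We have $n\le3k+4\le4k+3$, that is, $2\dim W\le n+1$. By general position we can make this map a neat immersion with finitely many transverse interior double points. At each of them we replace the two crossing discs in $\R^d\times\R^d$ by the cylinder
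$$\{(z\cos\vartheta,\,Rz\sin\vartheta)\mid z\in S^{d-1},\ 0\le\vartheta\le\pi/2\}$$
and round the corners. In the oriented case we choose $R\in\mathrm O(d)$ so that the orientation extends. The result is an embedded cobordism.

\smallskip
(ii) Consider a jet of corank $2$ with $\ol Q(y_1,y_2)=(y_1^2,y_1y_2,0,\ldots,0)$. On $P(\ker A)$ the map $\ol Q$ has exactly one zero, and its derivative there is non-zero. Hence near this jet the projection of the incidence manifold $\{(A,Q,\pm u)\mid\cork A=2,\ \ol Q(u)=0\}$ to $\cB$ is an embedding. So $\cB$ is there a submanifold of codimension $3k+5$, on which $\pm u$ is unique and varies smoothly.

For $n\ge3k+5$ take the germ
$$(y_1,y_2,z)\mapsto\Big((y_1^2,y_1y_2,0,\ldots,0)+\sum_{i=1}^{3k+3}z_ip_i(y_1,y_2),\ z\Big)\in\R^{k+2}\times\R^{n-2}.$$
Here the $p_i$ are the maps $y_1\mathbf e_j$ $(j\ge3)$, $y_2\mathbf e_j$ (all $j$) and $y_2^2\mathbf e_j$ $(j\ne2)$, where the $\mathbf e_j$ form the standard basis of $\R^{k+2}$. The corank-$2$ locus is cut out transversally by the vanishing of $y_1$, $y_2$ and the coefficients of the linear $p_i$. Inside it, $\cB$ is cut out transversally by the remaining $k+1$ coefficients. Extend the germ to a map $S^n\to\R^{n+k}$. For every nearby map $f$, the jet $j^2f$ meets this part of $\cB$ transversally at some point $x$. Near $x$ the preimage of $\cB$ is an open disc $T$ of dimension $n-3k-5$.

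Let $f$ be strongly generic. At a point of $T$, let $u,u'$ be an orthonormal basis of $\ker A$ with $\ol Q(u)=0$, and let $a_0\perp\ker A$ satisfy $Aa_0+Q(u)=0$. By \eqref{eq:uw}, the fibre of $X$ consists of the planes spanned by $(u,0)$ and $(t^3a_0+\mu u',t)$, where $t^2+t^6|a_0|^2+\mu^2=1$. This is a smoothly embedded circle. So the part of $X$ over $T$ is a submanifold $T\times S^1$ of codimension $k+2$ in $X$, and near $x$ the space $Z$ is obtained from $X$ by collapsing these circles.

Therefore $x$ has a neighbourhood in $Z$ homeomorphic to the product of $T$ with the open cone over an $S^{k+1}$-bundle $L\to S^1$. The modulo $2$ homology of $L$ is non-zero in the degrees $1$ and $k+2$. Hence the local homology of $Z$ at $x$ is non-zero in two different degrees, and $Z$ is not a manifold.
\end{prf}

\begin{prf}[of theorem \ref{thm:univ}]
(i) Regard the adjugate $\operatorname{adj}(A^*A)$ as an element of $S^2E$ and $Q$ as a linear map $S^2E\to F$. Define
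\begin{equation}
\label{eq:phi}
\Phi(A,Q):=\big(A,\ Q(\operatorname{adj}(A^*A))\big)\in\Hom(E\oplus\R,F).
\end{equation}
This map is polynomial and $\mathrm O(E)\times\mathrm O(F)$-equivariant. If $\ker A$ is the line spanned by $u$, then $\operatorname{adj}(A^*A)$ is a positive multiple of $u\otimes u$. Hence $\Phi^{-1}(\cD)=\cZ$.

Outside $\cD$ we have $\cork A\le1$, so $\operatorname{adj}(A^*A)\ne0$ and the linear map $Q\mapsto Q(\operatorname{adj}(A^*A))$ is onto. Thus $\Phi$ makes the complement of $\cZ$ an affine bundle over the complement of $\cD$. It therefore induces a homotopy equivalence of the associated bundles over $\BO(n+k)$. The suspension $(A,Q)\mapsto(A\oplus1,Q\oplus0)$ replaces the adjugate by $\operatorname{adj}(A^*A)\oplus\det(A^*A)$. So $\Phi$ commutes with suspension, and we may pass to the limit.

\smallskip
(ii) Let $E$ and $F$ be the tautological bundles over a product of Grassmannians, and let $V$ be the total space of the bundle of triples $(A,Q,\sigma)$. Let $V_1,V_2\subset V$ be the algebraic subsets defined by $(A,Q)\in\cZ$ and by $(A,\sigma)\in\cD$. By transverse pullback, their classes $\ssw$ are the values of the two series on $F\ominus E$. In any given degree this evaluation is injective once $n$ and the Grassmannians are large. So it suffices to prove $\mathrm w(1_{V_1})=\mathrm w(1_{V_2})$.

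Let $R$ be the space of triples $(A,\ell,H)$, where $\ell\subset\ker A$ is a line and $H\supset\im A$ is a subspace of dimension $n-1$. It is the total space of $\Hom(E/\ell,H)$, hence smooth. Let $\tilde V\to R$ be the vector bundle of pairs $(Q,\sigma)$. The forgetful map $p\colon\tilde V\to V$ is proper, and it is bijective over $\{\cork A=1\}$. With $u\in\ell$ a unit vector, put
$$\tilde V_1:=\{\cork A=1,\ Q(u)\in H\},\qquad\tilde V_2:=\{\cork A=1,\ \sigma\in H\}.$$
These are differences of algebraic sets, and
$$1_{V_i}=1_{\{\cork A\ge2\}}+p_*1_{\tilde V_i}\qquad(i=1,2).$$
The involution
$$(Q,\sigma)\mapsto\big(Q+\langle u,\cdot\rangle^2(\sigma-Q(u)),\ Q(u)\big)$$
is an algebraic automorphism of the vector bundle $\tilde V\to R$, and it exchanges $\tilde V_1$ and $\tilde V_2$. It acts trivially on $H^*(\tilde V;\Z_2)=H^*(R;\Z_2)$. Hence $\mathrm w(1_{\tilde V_1})=\mathrm w(1_{\tilde V_2})$, and pushing forward by $p$ finishes the proof.
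\end{prf}

\begin{prf}[of theorem \ref{thm:exist}]
(i) Put $Z_j:=\ol\Sigma{}^{1_j}(g)$. These are closed submanifolds, empty for large $j$, and $Z_{j+1}$ is the set of points of $Z_j$ where $\ker dg$ is tangent to $Z_j$. At each point of $Z_2$ the equations \eqref{eq:ua} for $g$ have a unique solution $(\pm u,a)$. For a function $h$ on $M$, define a continuous function on $Z_2$ by
$$Lh:=dh(a)+(\nabla dh)(u,u).$$
For $j\ge2$, let $h_j$ be a smooth function which near $Z_j$ is the squared distance from $Z_j$. On $Z_j$ the function $Lh_j$ is twice the squared length of the component of $u$ normal to $Z_j$. So it is non-negative there and vanishes exactly on $Z_{j+1}$. If $Lh>0$ on $Z_{j+1}$, then by compactness $L(h+ch_j)>0$ on $Z_j$ for large $c$. Descending induction gives a function $h$ with $Lh>0$ on $Z_2$.

A small perturbation of $h$ preserves this inequality and makes $dh|_{\ker dg}$ transverse to zero on $\Sigma(g)$. Then $(g,h)$ has corank at most $1$, and its $1$-jet is transverse to $\Sigma^1$. It has no $\Sigma^{1,1}$-points, because a solution of \eqref{eq:ua} for $(g,h)$ would be a solution for $g$ with $Lh=0$. Thus $(g,h)$ is a fold map.

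\smallskip
(ii) We may assume that $M$ is connected and $n\ge2$. Put $F=g^*TN$. Applying \eqref{eq:phi} to the $2$-jet of the fold map, we get a bundle map
$$(B,b)\colon TM\oplus\varepsilon^1\to F\oplus\varepsilon^1$$
of rank at least $n$. Since $F\oplus\varepsilon^1$ has rank greater than $n$, after a small perturbation $b$ is nowhere zero and $B$ is injective over some closed disc $D\subset M$.

The complement of the interior of $D$ has the homotopy type of a complex of dimension at most $n-1$. So over it $b$ is homotopic to $(0,1)$ through nowhere zero sections. By homotopy extension we can change $b$ inside $D$ so that this holds over all of $M$. The rank of $(B,b)$ is still at least $n$, because $B$ is injective over $D$. Now $B$ induces a bundle map
$$TM\to(F\oplus\varepsilon^1)/\langle b\rangle\cong F$$
of rank at least $n-1$. Feit's theorem \cite{Fe} states that for $m<\dim N$, every bundle map $TM\to TN$ of rank at least $m$ is homotopic through such maps to the differential of a smooth map. Hence $g$ is homotopic to a map of corank at most $1$, and a generic perturbation of this is a Morin map.
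\end{prf}

For the remaining results we describe both loci inside the singular set. The first half of the next lemma is known: it comes from Porteous' intrinsic derivatives \cite{Po}, and appears in Kazarian's argument as presented in \cite[proof of theorem 4]{CST}.

\begin{lemma}
\label{lemma:zero}
Let $f$ be a Morin map, and put $\ell=\ker df$ and $C=\coker df$ over $\Sigma(f)$. The normal bundle of $\Sigma(f)$ is $\ell\otimes C$, and $\ol\Sigma{}^{1_r}(f)$ is the zero set of a transverse section of $\bigoplus_{j=2}^r\ell^{\otimes j}\otimes C$ over $\Sigma(f)$. If $\xi$ has rank $r-1$ and $\tilde f$ is a $\xi$-de-suspension with $\tilde f|_M=f$, then $\Sigma^r_M(\tilde f)$ is the zero set of a transverse section of $\xi\otimes C$ over $\Sigma(f)$.
\end{lemma}

\begin{prf}
We identify bundles with their duals. The normal bundle of $\Sigma(f)$ is $\Hom(\ell,C)$. Suppose that the normal bundle of $\ol\Sigma{}^{1_{j-1}}(f)$ in the preceding locus is $\ell^{\otimes(j-1)}\otimes C$. Projecting $\ell$ to it gives a section of $\ell^{\otimes j}\otimes C$ over $\ol\Sigma{}^{1_{j-1}}(f)$. This section is transverse by genericity, and its zero set is $\ol\Sigma{}^{1_j}(f)$, so the induction continues. Extend these sections to $\Sigma(f)$ and take their direct sum.

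Along $M$ write $d\tilde f=(df,\sigma)$ with $\sigma\colon\xi\to f^*TN$. This has corank $r$ exactly at those points of $\Sigma(f)$ where the induced map $\ol\sigma\colon\xi\to C$ vanishes. The normal space of the rank stratum is $\Hom(\ell,C)\oplus\Hom(\xi,C)$, and $TM$ maps onto it. The kernel of the first component is $T\Sigma(f)$, and on it the second component is the derivative of $\ol\sigma$. So $\ol\sigma$ is transverse to zero.
\end{prf}

Along a path of Morin maps the loci move by an isotopy and the bundles $\ell$ and $C$ vary continuously. So in what follows we may assume $\tilde f|_M=f$.

\begin{prf}[of theorem \ref{thm:counter}]
Let $\lambda$ be a line bundle over $N$. The vertical tangent bundle of the circle bundle $P(\lambda\oplus\varepsilon^1)\to N$ is the pullback of $\lambda$; we omit pullbacks from the notation. Let $M\subset P(\lambda\oplus\varepsilon^1)$ be a closed submanifold with normal bundle $\nu$ of rank $k+1$. After a small isotopy of $M$, its projection $f\colon M\to N$ is generic. The kernel and the cokernel of $df$ are those of the natural map $\lambda\to\nu$. Hence $f$ is strongly twisted prim, $\ell=\lambda$, $C=\nu$, and $\Sigma(f)$ is the zero set of a transverse section of $\lambda\otimes\nu$. Put $e_+:=w_{k+1}(\nu)$ and $e_-:=w_{k+1}(\lambda\otimes\nu)$. By lemma \ref{lemma:zero}, the classes dual to $\ol\Sigma{}^{1_r}(f)$ and $\Sigma^r_M(\tilde f)$ are respectively
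\begin{equation}
\label{eq:classes}
e_-^{\lceil r/2\rceil}e_+^{\lfloor r/2\rfloor}\qquad\text{and}\qquad e_-e_+^{r-1}.
\end{equation}

For the first example let
$$B=\RP^{r-1}\times\RP^1\times(\RP^r)^k\times(S^1)^{n-r(k+1)}.$$
Let $\lambda,\lambda_0,\lambda_1,\ldots,\lambda_k$ be the tautological line bundles of the first $k+2$ factors, with first Stiefel--Whitney classes $b,b_0,\ldots,b_k$. The manifold $N:=S(\lambda_1\oplus\ldots\oplus\lambda_k\oplus\varepsilon^1)$ contains $B$ as a section with normal bundle $\lambda_1\oplus\ldots\oplus\lambda_k$. Let $P_B$ be the part of $P(\lambda\oplus\varepsilon^1)$ over $B$. Then
$$H^*(P_B;\Z_2)=H^*(B;\Z_2)[h]/(h^2+bh).$$
Let $M\subset P_B$ be a smooth hypersurface dual to $c:=h+b_0$. Then $\dim M=n$, and
$$e_+=c\prod_{i=1}^kb_i,\qquad e_-=(c+b)\prod_{i=1}^k(b_i+b).$$
Pushing the classes \eqref{eq:classes} forward to $P_B$ multiplies these expressions by $c$. We have $b_0^2=0$, $b^r=0$ and $c(c+b)=bb_0$. For $r\ge3$ the first class becomes a multiple of $c^2(c+b)^2=0$. The second one becomes
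$$bb_0\,c^{r-1}\prod_{i=1}^k(b_i+b)b_i^{r-1}=h\,b^{r-1}b_0\prod_{i=1}^kb_i^r\ne0.$$
So the two classes are different.

For the oriented example let $B=(\RP^m)^{k+1}$, where $m\ge r(k+1)$ is even. Let $\nu=\lambda_0\oplus\ldots\oplus\lambda_k$ be the sum of the tautological line bundles, and put $\lambda=\det\nu$. Take $N=S(\nu\oplus\varepsilon^1)$, and let $M$ be the whole part of $P(\lambda\oplus\varepsilon^1)$ over the section $B\subset N$. Since $w_1(B)=\sum b_i=w_1(\nu)=w_1(\lambda)$, both $M$ and $N$ are orientable. In degree $r(k+1)$ the polynomial ring $\Z_2[b_0,\ldots,b_k]$ injects into $H^*(M;\Z_2)$. In this ring
$$e_+=\prod_ib_i,\qquad e_-=\prod_i\sum_{j\ne i}b_j.$$
For $k\ge2$ the polynomial $e_-$ is not divisible by $b_0$. So $b_0$ divides the two classes \eqref{eq:classes} with the exact multiplicities $\lfloor r/2\rfloor$ and $r-1$, and these differ for $r\ge3$.
\end{prf}

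\begin{prf}[of theorem \ref{thm:twist}]
By lemma \ref{lemma:zero}, the two loci are the zero sets of transverse sections of
$$\zeta=\bigoplus_{j=2}^r\ell^{\otimes j}\otimes C\qquad\text{and}\qquad\zeta'=\xi\otimes C$$
over $\Sigma(f)$. In case (i) these bundles are isomorphic, and the zero set of a generic homotopy between the sections is the required cobordism.

Let $k$ be odd and $r$ even. Then $C$ has even rank, so its tensor product with any bundle of odd rank has canonically the same orientation system $\mathcal O$ as $C$. This applies to $\zeta$, to $\zeta'$ and to the normal bundle $\ell\otimes C$ of the inclusion $i\colon\Sigma(f)\to M$. Hence the two loci, and the cobordism in (i), are canonically cooriented.

In case (ii) the dual classes of the loci are $i_!e(\zeta)$ and $i_!e(\zeta')$, where the Euler classes lie in $H^*(\Sigma(f);\mathcal O)$. On the double cover $S(\ell)\to\Sigma(f)$ the bundle $\ell$ becomes trivial. There $\zeta$ and $\zeta'$ are isomorphic, compatibly with the identifications of their orientation systems. Applying the transfer gives $2e(\zeta)=2e(\zeta')$.
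\end{prf}

\begin{prf}[of corollary \ref{crly:list}]
For $r\le2$ the equality is classical. Conversely, suppose that the two polynomials are equal. Repeat the second construction in the proof of theorem \ref{thm:counter} with $\lambda$ trivial. The stable normal bundle of $f$ then has total Stiefel--Whitney class $\prod(1+b_i)$, and by \eqref{eq:classes} the polynomial $\Tp_{\Sigma^{1_r}(k)}$ evaluates to $(b_0\cdots b_k)^r$. This is the Schur polynomial of the partition with $k+1$ parts equal to $r$.

By the Giambelli--Thom--Porteous formula \cite{Po} we have $\Tp_{\Sigma^s(l)}=\det(w_{s+l+j-i})_{i,j=1}^s$. This evaluates to the Schur polynomial of the partition with $s+l$ parts equal to $s$. The non-zero Schur polynomials are distinct, so $s=r$ and $l=k-r+1$. Theorem \ref{thm:counter} now excludes $r\ge3$.
\end{prf}

\section{Open questions and concluding remarks}
\label{sec:fin}

For maps with only folds and cusps, \cite{CST} constructs a non-generic perturbation of $f\circ\pr_M$ for which the two loci are equal. Formula \eqref{eq:phi} does this for every strongly generic map: if $\sigma$ is the second component of $\Phi(j^2f)$, then the map $(x,t)\mapsto\exp_{f(x)}(t\sigma(x))$ has corank at least $2$ at $(x,0)$ exactly when $x\in\ol\Sigma{}^{1_2}(f)$. A genuine de-suspension cannot always achieve this. For $n=3k+5$ the locus $\ol\Sigma{}^2_M(\tilde f)$ is a manifold, while by theorem \ref{thm:range}(ii) the locus $\ol\Sigma{}^{1_2}(f)$ need not be. The following case remains open.

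\begin{ques}
Suppose that $n\ge3k+5$ and $f$ is not a Morin map, but both loci happen to be topological manifolds. When are they embedded cobordant in $M$?
\end{ques}

\begin{rmk}
There is no oriented counterexample in theorem \ref{thm:counter} for $k=1$. For a Morin map of codimension $1$ between oriented manifolds, $C$ has rank $2$ and $\det C\cong\ell$, so $\ell\otimes C\cong C$. By lemma \ref{lemma:zero}, the loci $\ol\Sigma{}^{1_r}(f)$ and $\Sigma^r_M(\tilde f)$ are then embedded cobordant for every $r$ and every $(r-1)$-tuple de-suspension.
\end{rmk}

Corollary \ref{crly:list} shows that for $r\ge3$ no first order singularity can play the role that $\Sigma^2(k-1)$ plays for the cusp. Theorem \ref{thm:twist}(i) provides a substitute for twisted prim maps.

\begin{ques}
Is there an analogue of theorem \ref{thm:twist}(i) for $r\ge3$ which applies to maps with points of corank $2$?
\end{ques}

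\section*{Appendix: proof of lemma \ref{lemma:blow}}

Near a point of $S$ choose frames of $TM$ and $f^*TN$ in which $df_x=\alpha(x)\oplus\id_{\R^{n-2}}$, where $\alpha(x)\in\Hom(\R^2,\R^{k+2})$. Since $f$ is generic, $\alpha$ is a submersion with zero set $S$, so it is part of a coordinate system $(s,\alpha)$. Writing $\alpha=\rho\beta$ with $\rho\ge0$ and $|\beta|=1$, we get coordinates $(s,\rho,\beta)$ on the spherical blow-up.

For a unit covector $\phi$ on $\R^2$, let $u_\phi$ be a unit vector in its kernel, and let $q(s,\alpha,\phi)$ be the $\R^{k+2}$-component of $Q(u_\phi,0)$ at the point $(s,\alpha)$. This function is smooth and even in $\phi$. It is non-zero for small $\alpha$, because $j^2f$ avoids $\cB$.

A point with small $\rho>0$ lies in $Z$ exactly when $\beta$ has rank $1$ and, for $\ker\beta=\ker\phi$, its image is spanned by $q$. This means that
$$\beta=\phi\otimes\frac{q(s,\rho\beta,\phi)}{|q(s,\rho\beta,\phi)|}$$
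for some $\phi$. For $\rho=0$ the right-hand side does not depend on $\beta$. By the implicit function theorem and compactness, for all small $\rho\ge0$ and all $\phi$ the equation has a unique solution $\beta(s,\rho,\phi)$, and this solution is smooth in all variables.

The kernel of $\beta(s,\rho,\phi)$ recovers $\pm\phi$ smoothly, so $\phi\mapsto\beta(s,\rho,\phi)$ is an immersion. It is injective: since $q$ is even in $\phi$, a common solution for $\phi$ and $-\phi$ would satisfy $\beta=-\beta$. Hence $(s,\rho,\phi)\mapsto(s,\rho,\beta(s,\rho,\phi))$ is a neat embedding onto the closure of $Z\setminus S$ near the boundary. For $\rho=0$ it is the local form of the globally defined map $e_0$, which sends $\phi\in S(K^*)$ to the direction of $\phi\otimes\ol Q(u_\phi)$.\hfill$\square$

\end{document}
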